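\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of Dimension Reduction\\ Near Hybrid Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burden, Revzen and Sastry showed that if a high enough iterate of the
Poincar\'e map of a hybrid periodic orbit has constant rank $r$, then nearby
trajectories enter a smooth $(r+1)$-dimensional subsystem in finite time. We
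give a short, self-contained proof. The subsystem is written down in two
charts, without reference to the hybrid domains, and one identity shows that
it embeds in all the domains at once. No flow-box lemma, general gluing theorem
or domain-by-domain construction of submanifolds is needed.
\end{abstract}

\section{Introduction}

A running animal has many degrees of freedom, yet its gait is often well
described by a model with very few~\cite{FK99,HFKG06}. Low-dimensional models
are also central to legged robotics, where they are now learned from data on
the premise that an attracting invariant manifold exists~\cite{HALO}.

Intermittent contact can create such a manifold. Contact is modeled by a
\emph{hybrid dynamical system}, in which a flow is interrupted by resets, and
the Poincar\'e map $P$ of a periodic orbit of such a system can lose
rank~\cite{WA10}. Burden, Revzen and Sastry~\cite[Theorem~1]{BRS11} proved that
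if a high enough iterate $P^n$ has constant rank, then nearby trajectories land
in finite time on an embedded smooth dynamical system.

Their proof finds an invariant submanifold for $P$ and carries it around the
cycle, producing a submanifold of each domain by a flow-box lemma. The pieces
are joined one at a time by a gluing theorem for manifolds with boundary, and
the attracted neighborhood is assembled on a second trip around the cycle. The
journal version~\cite[Theorems~1 and~3]{BRS15} follows the same plan, and we
know of no other proof. Related work removes resets by
gluing~\cite{SJLS05} or by embedding in Euclidean space~\cite{TLS26} when they
are invertible, and by a topological suspension when they need not
be~\cite{KGK21,RK26}. Those constructions do not reduce dimension.

This paper builds the reduced system first and embeds it afterward. The Rank
Theorem gives an embedding $\iota$ and a local diffeomorphism $g$ of $\R^r$
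with $P\circ\iota=\iota\circ g$. Let $h(u)$ be the return time of $\iota(u)$.
The reduced system is the suspension of $g$ under the roof $h$, and the
embedding $f$ sends $(t,u)$ to the state reached from $\iota(u)$ at time $t$.
If $\theta(x)$ and $Q(x)$ are the time and place at which a state $x$ next
returns to the section, then
\[
(\theta,Q)\big(f(t,u)\big)=\big(h(u)-t,\ \iota(g(u))\big).
\]
The right side is visibly an embedding, so $f$ is one too, whatever happens in
the intervening domains.

Suspension under a roof function is classical~\cite{KH95}, and the relation
between $P$ and $g$ is a local form of Williams' shift equivalence~\cite{W73}.
From~\cite{BRS11} we keep the use of the Rank Theorem, the observation that $P$
commutes with $P^n$, and the device of discarding unmatched boundary points at
the section.

\subsection*{Organization}

Section~\ref{sec:smooth} proves three elementary lemmas on flows and maps.
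Section~\ref{sec:hybrid} defines hybrid systems and proves the theorem.
Section~\ref{sec:ex} gives two examples, the second of which explains a
boundary condition that is implicit in~\cite{BRS11}. Section~\ref{sec:disc}
compares the proofs.

\section{Smooth Dynamical Systems}\label{sec:smooth}

The first lemma below is needed just to define the Poincar\'e map. The other
two produce the reduced system.

\subsection{Differential Geometry}\label{sec:dg}

A \emph{smooth dynamical system} $(M,G)$ is a smooth manifold, possibly with
boundary, with a smooth vector field. A map on a subset of a manifold is
\emph{smooth} if it extends smoothly near each point. An \emph{embedding} is an
immersion that is a homeomorphism onto its image.

Besides the Inverse and Implicit Function Theorems and the smoothness of flows,
we use three facts.
\begin{enumerate}
\item[(a)] \emph{Rank Theorem}~\cite{Lee}. A map of constant rank $r$ near a
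point has the form $x\mapsto(x_1,\dots,x_r,0,\dots,0)$ in suitable charts
centered at that point and its image.
\item[(b)] If a quotient map $\Omega\to\Omega/{\sim}$ is open and $\sim$ is
closed in $\Omega\times\Omega$, then the quotient is Hausdorff~\cite[\S7]{Tu}.
\item[(c)] If $f$ and $\Lambda$ are smooth and $\Lambda\circ f$ is an
embedding, then so is $f$. Indeed, $f$ is an immersion by the chain rule, and
$(\Lambda\circ f)^{-1}\circ\Lambda$ is a continuous inverse on its image.
\end{enumerate}

\subsection{Flows to a Surface}

The following is the standard time-to-impact argument (cf.~\cite{HS74}), with
attention to the boundary.

\begin{lemma}\label{lem:impact}
Let $(D,F)$ be a smooth dynamical system with flow $\phi$. Let $S'$ be open in
$\bd D$, with $F$ outward-pointing on its closure. Let $O$ be the set of states
$x$ that flow to a point $e(x)\in S'$ in a time $\eta(x)\ge0$, staying in
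$\Int D$ for $0<t<\eta(x)$. Then $\eta$ and $e$ are smooth on $O$. Moreover,
$O$ is a neighborhood of each $x\in O$, except possibly when $x\in\bd D$ and
$F(x)$ is tangent to $\bd D$.
\end{lemma}

\begin{proof}
Fix $x\in O$, put $a=\eta(x)$, and extend $F$ across $\bd D$ in charts at the
ends of the curve from $x$. Take $\delta>0$ small and then $y\in D$ close to
$x$. By the Implicit Function Theorem, the curve $\phi(\cdot,y)$ meets $\bd D$
exactly once during $(a-\delta,a+\delta)$, exiting through $S'$ at a time
$\tilde\eta(y)$ that is smooth in $y$. This settles the case $a=0$.

If $a>0$, then $x\notin\overline{S'}$, so the curve avoids $S'$ during
$[0,\delta]$. By compactness it lies in $\Int D$ during $[\delta,a-\delta]$.
Hence $\eta(y)=\tilde\eta(y)$ and $e(y)=\phi(\tilde\eta(y),y)$ whenever
$y\in O$. If $x\in\Int D$ or $F(x)$ points inward, the curve also lies in
$\Int D$ during $(0,\delta]$, so $y\in O$.
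\end{proof}

\subsection{Suspending a Local Diffeomorphism}

Let $V\subset U\subset\R^r$ be open, let $g:V\to U$ be a diffeomorphism onto an
open set, and let $h:U\to(\eps,\infty)$ be smooth, where $\eps>0$. Define
$K\subset\R\times U$ to be the strip $\{0<t<h(u)\}$ together with the two faces
\[
\{0\}\times g(V)\quad\text{and}\quad\{(h(u),u):u\in V\}.
\]
We close up $K$ as one closes a paper ring, with an overlapping tab.

\begin{lemma}\label{lem:susp}
Identifying $(h(u),u)$ with $(0,g(u))$ for $u\in V$ turns $(K,\bd_t)$ into a
smooth $(r+1)$-dimensional dynamical system $(M,G)$ without boundary.
\end{lemma}

\begin{proof}
Let $\Omega\subset\R^{r+1}$ be the union of the open strip and the open set
$\{u\in V,\ 0<t<h(u)+\eps\}$. The map
\[
\sigma(t,u)=(t-h(u),\,g(u))
\]
takes the \emph{tab} $\Omega\cap\{t>h(u)\}$ diffeomorphically onto the subset
$(0,\eps)\times g(V)$ of the strip, and it preserves $\bd_t$. Let $M$ be
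$\Omega$ with each point of the tab identified with its image. The quotient map
is open, and it is injective on each of the open sets $\{t<h(u)\}$ and
$\{t>\eps\}$, which cover $\Omega$. This gives two charts whose transition map
is locally the identity or $\sigma$. So $\bd_t$ descends to a smooth field $G$.

To see that $M$ is Hausdorff, suppose $z_m\to(t,u)$ and $\sigma(z_m)\to z'$,
both in $\Omega$. The first coordinate of $z'$ is $t-h(u)$ and is positive, so
$(t,u)$ lies in the tab and $z'=\sigma(t,u)$. Thus the graph of $\sigma$ is
closed, and (b) applies.

Cutting $M$ along $\{t=h(u)\}$ gives back $K$, since the formula for $\sigma$
carries the side $t\ge h(u)$ onto $[0,\eps)\times g(V)$.
\end{proof}

\subsection{Factoring a Smooth Map Near a Fixed Point}

\begin{lemma}\label{lem:factor}
Let $P$ be a smooth map defined near a fixed point $\xi$ in a manifold $T$
without boundary. Suppose $\rk DP(\xi)<n$ and $P^n$ has constant rank $r$ near
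$\xi$. Then there are an embedding $\iota:(\R^r,0)\to(T,\xi)$, a smooth map
$\pi:(T,\xi)\to(\R^r,0)$ and a diffeomorphism $g:(\R^r,0)\to(\R^r,0)$, each
defined near the indicated point, such that near those points
\begin{equation}\label{eq:factor}
P^n=\iota\circ\pi,\qquad P\circ\iota=\iota\circ g.
\end{equation}
\end{lemma}

\begin{proof}
By (a), $P^n=\iota\circ\pi$ with $\iota$ a coordinate inclusion and $\pi$ a
coordinate projection. Let $s$ be a smooth right inverse of $\pi$ with
$s(0)=\xi$, and put $g=\pi\circ P\circ s$. Since $\iota=P^n\circ s$,
\[
P\circ\iota=P^n\circ P\circ s=\iota\circ g.
\]
Let $A=DP(\xi)$. The chain $\im A\supset\im A^2\supset\cdots$ starts in
dimension less than $n$ and is constant from its first equality on, so
$\im A^{n+1}=\im A^n$. As $\im D\iota(0)=\im A^n$, the map
$D\iota(0)\,Dg(0)=A\,D\iota(0)$ has rank $r$. Hence $Dg(0)$ is invertible.
\end{proof}

\section{Hybrid Dynamical Systems}\label{sec:hybrid}

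We recall the setting of~\cite{BRS11}, construct the Poincar\'e map, and prove
the theorem.

\subsection{Hybrid Systems and Embeddings}

\begin{definition}
A \emph{hybrid dynamical system} $H=(D,F,R)$ consists of:
\begin{itemize}
\item a finite disjoint union $D$ of connected manifolds with boundary, the
\emph{domains}, whose dimensions may differ;
\item a smooth vector field $F$ on $D$;
\item a smooth \emph{reset} $R:S\to T$, where the \emph{guard} $S$ is open in
$\bd D$ and $T\subset\bd D$ is an embedded submanifold.
\end{itemize}
The field $F$ points outward at every point of $S$ and at no point of $T$. In
particular $S\cap T=\emptyset$.
\end{definition}

A \emph{trajectory} follows the flow $\phi$ of $F$ through $\Int D$ until it
meets $\bd D$. At a point $y\in S$ it restarts from $R(y)$; at any other
boundary point it ends.

\begin{definition}\label{def:embed}
Let $(M,G)$ be a smooth dynamical system, cut along disjoint hypersurfaces into
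manifolds with boundary $K_1,\dots,K_k$.\footnote{For $k=1$ the single piece
contains both sides of the cut, as in the one-domain example of~\cite{BRS11}.}
A \emph{hybrid dynamical embedding} of $(M,G)$ into $H$ is an embedding
$f:\coprod_jK_j\to D$, with image written $f(M)$, such that $f_*G=F$ on $f(M)$
and $R$ maps $f(M)\cap S$ diffeomorphically onto $f(M)\cap T$.
\end{definition}

\subsection{Hybrid Poincar\'e Map}

Let $\gamma$ be a periodic trajectory with least period $\tau$ and $k\ge1$
resets per period. It consists of disjoint arcs $\gamma_1,\dots,\gamma_k$ in
domains $D_1,\dots,D_k$, which need not be distinct. The arc $\gamma_j$ runs
from an \emph{entry point} $\xi_j\in T$ to an \emph{exit point} $\zeta_j\in S$,
and $R(\zeta_j)=\xi_{j+1}$ with indices modulo $k$. Any entry point may be
labeled $\xi=\xi_1$.

Choose disjoint open sets $S_j\ni\zeta_j$ in $S$ whose closures lie in $S$.
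Lemma~\ref{lem:impact} with $S'=\bigcup_jS_j$ gives a set $O\supset\gamma$ and
smooth maps $\eta$, $e$ and $p=R\circ e$ on $O$.

\begin{assumption}\label{as:P}
The Poincar\'e map is well defined: $O$ contains a neighborhood in $T$ of each
entry point.
\end{assumption}

\begin{remark}\label{rem:O}
If $F$ points inward at the entry points, Lemma~\ref{lem:impact} gives more:
$O$ is a neighborhood of $\gamma$ in $D$. In~\cite{BRS11} this stronger
property is taken for granted, through Lemma~1(i) of that paper. We require
only Assumption~\ref{as:P}, so that orbits leaving the boundary tangentially
are also covered.
\end{remark}

Let $X_j$ be the set of states whose next resets occur in
$S_j,S_{j+1},\dots,S_k$, in that order. For $x\in X_j$, the time until the last
of these resets and the state just after it are
\[
\theta(x)=\sum_{\ell=0}^{k-j}\eta\big(p^\ell(x)\big),\qquad
Q(x)=p^{k-j+1}(x).
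\]
By continuity and Assumption~\ref{as:P}, $X_j$ is a neighborhood of $\gamma_j$
relative to $O$. Put $X=\bigcup_jX_j$. The sets $X_j=X\cap e^{-1}(S_j)$ are
disjoint and open in $X$, so $(\theta,Q):X\to\R\times T$ is smooth.

The \emph{Poincar\'e map} $P$ is the restriction of $Q$ to a small neighborhood
of $\xi$ in $T$. It factors through each hypersurface $S_j$, so
(cf.~\cite{WA10,BRS15})
\begin{equation}\label{eq:rank}
\rk DP(\xi)<\min_j\dim D_j .
\end{equation}

\subsection{Hybrid Invariant Subsystem}

\begin{theorem}\label{thm:main}
Let $\gamma$ be a periodic orbit of $H=(D,F,R)$ with Poincar\'e map $P$.
Suppose $P^n$ has constant rank $r$ near $\xi$ for some $n\ge\min_j\dim D_j$.
Then there are an $(r+1)$-dimensional smooth dynamical system $(M,G)$, a hybrid
dynamical embedding $f$ of $(M,G)$ into $H$, and an open set $W\subset D$ such
that $\gamma\subset f(M)\cap W$ and every trajectory starting in $W\cap O$
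reaches $f(M)$ within $n+1$ cycles.

If $O$ is a neighborhood of $\gamma$, as in~\cite{BRS11}, this holds for every
trajectory starting in $W$.
\end{theorem}

\begin{proof}
\emph{The system.} By \eqref{eq:rank}, Lemma~\ref{lem:factor} supplies
$\iota$, $\pi$ and $g$. Put $h=\theta\circ\iota$. Choose an open ball $U$ about
$0\in\R^r$ so small that $\iota(U)\subset X_1$ and that, on $U$, we have
$h>\tau/2$ and $P\circ\iota=\iota\circ g$ is an embedding. Choose an open ball
$V\subset U$ about $0$ with $g(V)\subset U$. Lemma~\ref{lem:susp} gives $K$ and
$(M,G)$.

\emph{The embedding.} The trajectory from $\iota(u)$ is reset at times
$t_1(u)<\dots<t_k(u)=h(u)$, which are positive and smooth in $u\in U$. Put
$t_0=0$, cut $K$ into the pieces $K_j=K\cap\{t_{j-1}(u)\le t\le t_j(u)\}$, and
define $f$ on $K_j$ by
\[
f_j(t,u)=\phi\big(t-t_{j-1}(u),\ p^{j-1}(\iota(u))\big)\in X_j .
\]
This is the state of that trajectory at time $t$. So $f$ is smooth, $f_*G=F$,
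and $u=0$ traces out $\gamma$. The trajectory completes its cycle at time
$h(u)$ at the point $P(\iota(u))$, whence
\begin{equation}\label{eq:key}
(\theta,Q)\big(f_j(t,u)\big)=\big(h(u)-t,\ \iota(g(u))\big).
\end{equation}
The right side is an embedding of $\R\times U$, so each $f_j$ is an embedding
by (c). Their images lie in the disjoint open subsets $X_j$ of $X$, so $f$ is
an embedding.

Between resets these trajectories lie in $\Int D$. Hence $f(M)\cap S$ is the
image of the faces $t=t_j(u)$ of the pieces $K_j$, and $f(M)\cap T$ is the
image of their faces $t=t_{j-1}(u)$. In the coordinate $u$, the reset from one
piece to the next is the identity of $U$ for $j<k$, and is $g:V\to g(V)$ for
$j=k$. Thus $R$ maps $f(M)\cap S$ diffeomorphically onto $f(M)\cap T$.

\emph{The attracted set.} Let $B$ be a neighborhood of $\xi$ in $T$ on which
$P^n=\iota\circ\pi$ and with $\pi(B)\subset g(V)$. Since $Q\equiv\xi$ on
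$\gamma$, there is an open set $W\supset\gamma$ in $D$ with
$W\cap O\subset Q^{-1}(B)$. If $O$ is a neighborhood of $\gamma$, take
$W\subset O$. The trajectory from $x\in W\cap O$ reaches $y=Q(x)\in B$ within
one cycle, and $n$ cycles later it is at
\[
P^n(y)=\iota(\pi(y))=f_1(0,\pi(y))\in f(M).\qedhere
\]
\end{proof}

\begin{remark}
The rank hypothesis may be checked on any other section $\Sigma$, such as a
guard. Its Poincar\'e map is $b\circ a$, where $a:\Sigma\to T$ and
$b:T\to\Sigma$ follow trajectories and $P=a\circ b$; it also obeys the bound
\eqref{eq:rank}. If Lemma~\ref{lem:factor} gives $\iota,\pi,g$ for $b\circ a$,
then $a\circ\iota$, $\pi\circ b$ and $g$ satisfy \eqref{eq:factor} for $P$ with
$n+1$ in place of $n$. Since $b\circ a\circ\iota=\iota\circ g$, the map
$a\circ\iota$ is an embedding by (c). The proof then applies unchanged.
\end{remark}

The Poincar\'e map of $(M,G)$ is $g$, so the stability criterion
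of~\cite{BRS11} can be read from \eqref{eq:factor}.

\begin{corollary}
The point $\xi$ is asymptotically stable for $P$ if and only if $0$ is
asymptotically stable for $g$.
\end{corollary}

\begin{proof}
We have $P^m\circ\iota=\iota\circ g^m$ and $P^{n+m}=\iota\circ g^m\circ\pi$ for
as long as the orbit of $g$ in question stays in $V$. Since $\iota$ is an
embedding, the first identity transfers stability and convergence from $P$ to
$g$. The second transfers them from $g$ to $P$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A Twisted Subsystem}

Here every object in the proof is explicit.

\begin{example}
Let $D=[0,1]\times\R^2$, $F=\bd_t$ and $R(1,x,z)=(0,-x/2,x^2)$, with
$S=\{1\}\times\R^2$ and $T=\{0\}\times\R^2$. Then $P(x,z)=(-x/2,x^2)$, and
\eqref{eq:factor} holds with
\[
\iota(u)=(u,4u^2),\quad \pi(x,z)=(-\tfrac12)^nx,\quad g(u)=-\tfrac u2 .
\]
Here $h\equiv1$, the manifold $M$ is an open M\"obius band, and
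$f(t,u)=(t,u,4u^2)$.
\end{example}

\subsection{Tangential Entry}

When $O$ is not a neighborhood of $\gamma$, the set $W\cap O$ in
Theorem~\ref{thm:main} cannot in general be replaced by $W$.

\begin{example}
Let $D=\{(x,y):y\ge0\}$ and $F=\bd_x+(2x-3x^2)\bd_y$. Let
$S=\{(x,0):x>2/3\}$, let $T$ be the origin, and let $R$ be constant. At the
origin $F$ is neither tangent to $T$ nor outward-pointing, so the stated
assumptions of~\cite{BRS11} hold. The arc $y=x^2(1-x)$, $0\le x\le1$, is a
periodic orbit with $r=0$.

At the points $(x,0)$ with $x<0$ the field points outward and there is no
guard, so trajectories from these points end at once. If a whole neighborhood
of the origin flowed into $f(M)$, the curve $f(M)$ would contain a segment of
such points. This is impossible, since $F$ is tangent to $f(M)$ and transverse
to the segment. The property in Remark~\ref{rem:O} must therefore be read as a
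hypothesis in~\cite{BRS11}.
\end{example}

\section{Discussion}\label{sec:disc}

The proof above shares two tools with those of~\cite{BRS11,BRS15}: the
time-to-impact map, which defines $P$, and the Rank Theorem, through which the
hypothesis enters. The savings are in the passage from the section to the
subsystem.

First, the earlier proofs need to know at each transition that the reset embeds
the current submanifold, that the field is not tangent to the image, and that
the flow-out of the image is embedded. All of these now follow from
\eqref{eq:key}, and transversality of $F$ to $T$ is never used. Second, they
obtain the smooth structure from a general theorem on gluing flows along
boundaries, used at each of the $k$ resets. With elapsed time as a coordinate,
$k-1$ of the resets become the identity, and the last becomes the explicit
change of chart $\sigma$. Third, they build $W$ backward through the domains,
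whereas here it comes from a single preimage under $Q$.

The argument also identifies the reduced model. Whatever the number and
dimensions of the domains, it is determined by two functions of $r$ variables:
the stride map $g$ and the stride duration $h$.

\begin{thebibliography}{99}
\small

\bibitem{FK99} R.~J. Full and D.~E. Koditschek. Templates and anchors:
neuromechanical hypotheses of legged locomotion on land. \emph{J. Exp. Biol.},
202:3325--3332, 1999.

\bibitem{HFKG06} P.~Holmes, R.~J. Full, D.~Koditschek, and J.~Guckenheimer. The
dynamics of legged locomotion: models, analyses, and challenges. \emph{SIAM
Review}, 48(2):207--304, 2006.

\bibitem{HALO} B.~Werner, S.~A. Esteban, M.~De~Sa, M.~H. Cohen, and A.~D. Ames.
HALO: Hybrid auto-encoded locomotion with learned latent dynamics, Poincar\'e
maps, and regions of attraction. arXiv:2604.18887, 2026.

\bibitem{WA10} E.~Wendel and A.~D. Ames. Rank properties of Poincar\'e maps for
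hybrid systems with applications to bipedal walking. In \emph{Hybrid Systems:
Computation and Control}, 2010.

\bibitem{BRS11} S.~Burden, S.~Revzen, and S.~S. Sastry. Dimension reduction
near periodic orbits of hybrid systems. In \emph{IEEE Conf. Decision and
Control}, 2011. arXiv:1109.1780.

\bibitem{BRS15} S.~A. Burden, S.~Revzen, and S.~S. Sastry. Model reduction near
periodic orbits of hybrid dynamical systems. \emph{IEEE Trans. Automat.
Control}, 60(10):2626--2639, 2015. arXiv:1308.4158.

\bibitem{SJLS05} S.~N. Simi\'c, K.~H. Johansson, J.~Lygeros, and S.~Sastry.
Towards a geometric theory of hybrid systems. \emph{Dyn. Contin. Discrete
Impuls. Syst. Ser.~B}, 12, 2005.

\bibitem{TLS26} S.~Teng, H.~Liu, and K.~Sreenath. Embedding hybrid systems into
continuous latent vector fields. In \emph{Int. Conf. Machine Learning}, 2026.
arXiv:2606.10596.

\bibitem{KGK21} M.~D. Kvalheim, P.~Gustafson, and D.~E. Koditschek. Conley's
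fundamental theorem for a class of hybrid systems. \emph{SIAM J. Appl. Dyn.
Syst.}, 20(2), 2021. arXiv:2005.03217.

\bibitem{RK26} B.~Rivas and W.~Kalies. Conley index theory for a class of
hybrid systems. arXiv:2606.18501, 2026.

\bibitem{KH95} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern
Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{W73} R.~F. Williams. Classification of subshifts of finite type.
\emph{Ann. of Math.}, 98:120--153, 1973.

\bibitem{Lee} J.~M. Lee. \emph{Introduction to Smooth Manifolds}. Springer, 2nd
edition, 2013.

\bibitem{Tu} L.~W. Tu. \emph{An Introduction to Manifolds}. Springer, 2nd
edition, 2011.

\bibitem{HS74} M.~W. Hirsch and S.~Smale. \emph{Differential Equations,
Dynamical Systems, and Linear Algebra}. Academic Press, 1974.

\end{thebibliography}

\end{document}
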